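# Deformed preprojective algebras on the sphere: a short proof of Mellit's theorems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mellit identified the corners of certain deformed preprojective ∗-algebras with algebras of equivariant matrix functions on the sphere, and computed their C∗-envelopes. We give a short, self-contained proof. The isomorphism is an explicit substitution of Clebsch–Gordan matrices for arrows. It turns the preprojective relations into $\operatorname{tr}p=1$ and $p^2=p$ for a $2\times2$ matrix $p$ with noncommuting entries, and these equations define the ordinary sphere. The C∗-envelope follows from one norm inequality, and its trivialization from a winding number count.

## 1. Statement and background

Let $\Gamma\subset SU(2)$ be a finite group containing $-1$, and let $V=\mathbb C^2$. Let $V_k$ be the irreducible unitary representations of $\Gamma$, and put $\delta_k=\dim V_k$. The McKay graph has $\dim\operatorname{Hom}_\Gamma(V_j,V\otimes V_k)$ edges between $j$ and $k$. Call $k$ even or odd according as $-1$ acts on $V_k$ by $1$ or $-1$. Every edge joins vertices of opposite parity. The graphs obtained are exactly the bipartite extended Dynkin graphs, and $\delta$ is the minimal imaginary root [Mc].

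Orient the edges from odd to even to get a quiver $Q$. Its double $\bar Q$ has an extra reversed arrow $a^*$ for each $a\in Q$. Put $\lambda_k=\delta_k$ for even $k$ and $\lambda_k=-\delta_k$ for odd $k$. The deformed preprojective algebra [CBH] is
$$\Pi^\lambda=\mathbb C\bar Q\Big/\Big(\sum_{a\in Q}(aa^*-a^*a)-\sum_k\lambda_ke_k\Big).$$
Paths compose like maps. The involution fixes the trivial paths $e_k$ and exchanges $a$ and $a^*$.

Let $S_{\mathbb C}=\{x\in\mathbb C^3:x_1^2+x_2^2+x_3^2=1\}$ and $S_{\mathbb R}=S_{\mathbb C}\cap\mathbb R^3$. Write $\mathbf i=\sqrt{-1}$ and $x\cdot\sigma=\sum x_m\sigma_m$, where $\sigma_1,\sigma_2,\sigma_3$ are the Pauli matrices. The group $G=\Gamma/\{\pm1\}$ acts faithfully by rotations, through $(gx)\cdot\sigma=g(x\cdot\sigma)g^{-1}$.

Fix a vertex $i$, and put $E=\operatorname{End}V_i$ and $d=\delta_i$. An $E$-valued map is *equivariant* if $f(gx)=gf(x)g^{-1}$ for all $g$. Define:

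- $\mathcal A$, the ∗-algebra of polynomial equivariant maps $S_{\mathbb C}\to E$, with $f^*(x)=f(\bar x)^*$;
- $\mathcal C$, the C∗-algebra of continuous equivariant maps $S_{\mathbb R}\to E$.

The quotient $Y=S_{\mathbb R}/G$ is a 2-sphere, and the stabilizers $G_x$ are cyclic. For $y=Gx\in Y$, let $d_{y,1}\ge d_{y,2}\ge\cdots$ be the eigenvalue multiplicities on $V_i$ of a lift to $\Gamma$ of a generator of $G_x$. Let $N_y\subset M_d(\mathbb C)$ be the block diagonal algebra with these block sizes. Thus $N_y\cong E^{G_x}$.

Call $V_i$ *exceptional* if some element of order 4 in $\Gamma$ acts on it as a scalar. The *C∗-envelope* of a ∗-algebra is its completion for the seminorm $\sup_\rho\|\rho(f)\|$, where $\rho$ runs over ∗-representations by bounded operators. It exists when this supremum is finite for every $f$.

**Theorem.**

1. *The ∗-algebra $e_i\Pi^\lambda e_i$ is isomorphic to $\mathcal A$.*
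2. *If $V_i$ is not exceptional, its C∗-envelope exists and is $\mathcal C$. If $V_i$ is exceptional, it has no C∗-envelope.*
3. *$\mathcal C\cong\{f\in C(Y,M_d(\mathbb C)) : f(y)\in N_y\text{ for all }y\}$.*

### Previous work

Apart from the second sentence of (2), these are Theorems 1–3 of Mellit [M], whose proof is the only one I know in this generality.

For the main result (1), he starts from the Crawley-Boevey–Holland isomorphism between $\Pi^\lambda$ and a corner of a deformed skew group algebra. He puts superinvolutions on both sides, and rescales the isomorphism, using a positivity argument, so that it respects them. He then computes two ideals of the even part, matches them by an automorphism, and converts a corner of a second skew group algebra into equivariant maps.

Savchuk [Sa] studied descriptions of type (3) for the central vertices of $\widetilde D_4,\widetilde E_6,\widetilde E_7,\widetilde E_8$, starting from classifications of their irreducible representations.

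### What is new

- For (1), we write down one map, which respects ∗ by construction. None of the constructions just listed is needed, and no result of [CBH] or [M] is assumed.
- For (2), a single inequality replaces the analysis of ∗-representations of the fibre algebras. We also show that Mellit's hypothesis is necessary.
- For (3), a winding number count replaces the gluing of fundamental domains. It also supplies a divisibility argument that is missing from [M]; see the final remark.

Several ideas are borrowed. Reading paths in the McKay graph as intertwiners is standard [CBH, MOV]. The two relations imposed on $z_1,z_2$ below are those of the free complex sphere; see [BB]. Central characters, interpolation and Cayley–Hamilton appear in [M, §5]. Changing a winding number by a block size is the idea of [Sa, Theorem 2]. Identity (7) is an equality case of Scott's inequality [Sc], and we prove it directly.

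## 2. Proof of part (1)

Taken vertex by vertex, the relations of $\Pi^\lambda$ are, up to sign,
$$R_k=\sum_{a\to k}aa^*-\delta_ke_k,$$
where the sum is over the arrows of $\bar Q$ with head $k$. This presentation treats the two parities alike. After exchanging the names "even" and "odd" and reversing $Q$ if necessary, we may assume that $i$ is even.

Let $F$ be the free ∗-algebra $\mathbb C\langle z_1,z_2,z_1^*,z_2^*\rangle$, and let $z$ be the column $(z_1,z_2)^{\mathsf T}$. Let $g\in\Gamma$ act on $F$ by the ∗-automorphism $z\mapsto g^{-1}z$. Put
$$\begin{aligned}
L_k&=\operatorname{span}(z_1,z_2), & s_k&=z_1z_1^*+z_2z_2^* &&\text{for even }k,\\
L_k&=\operatorname{span}(z_1^*,z_2^*), & s_k&=z_1^*z_1+z_2^*z_2 &&\text{for odd }k.
\end{aligned}$$
With the displayed bases orthonormal, each $L_k$ is a unitary representation isomorphic to $V\cong V^*$. Each $s_k$ is invariant.

We regard elements of $F\otimes\operatorname{Hom}(V_j,V_k)$ as matrices over $F$, with the usual product and with $(w\otimes C)^*=w^*\otimes C^*$. Invariant elements are the same thing as intertwiners $V_j\to F\otimes V_k$. The symbol $[a=b]$ means $1$ if $a=b$ and $0$ otherwise.

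### Step 1: arrows

For even $k$, decompose $L_k\otimes V_k$ orthogonally into irreducibles. There is one copy of $V_j$ for each arrow $a:j\to k$. Multiply its isometric embedding by $\sqrt{\delta_k}$, and call the resulting intertwiner $\hat a$. Write
$$\hat a=\sum_r z_r\otimes C_{a,r},\qquad\text{and set}\qquad \widehat{a^*}=\hat a^{\,*}=\sum_r z_r^*\otimes C_{a^*,r},\quad C_{a^*,r}=C_{a,r}^*.$$
The element $\widehat{a^*}$ is invariant too. We claim that any two arrows $a,b$ of $\bar Q$ with the same head $k$ satisfy
$$\sum_r C_{a,r}^*C_{b,r}=\delta_k\,[a=b].\tag{1}$$

For an even head this holds by construction. For arrows $a^*,b^*$ with odd head $j$, the left side is $\sum_rC_{a,r}C_{b,r}^*$. This is an intertwiner, being the composite of one intertwiner with the Hilbert space adjoint of another. By Schur's lemma it vanishes unless $a$ and $b$ have the same head $k$. In that case it is a scalar on $V_k$ with trace
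$$\operatorname{tr}\sum_rC_{b,r}^*C_{a,r}=\delta_j\delta_k[a=b].$$
So it equals $\delta_j[a=b]$, as claimed.

For any vertex $k$, consider the intertwiner
$$U=(\hat a)_a:\ \bigoplus_{a:j\to k}V_j\longrightarrow L_k\otimes V_k.\tag{2}$$
Equation (1) says that $U^*U=\delta_k$. The two spaces have equal dimension, by the definition of the McKay graph. Hence $U$ is an isomorphism and $UU^*=\delta_k$. In blocks this reads $\sum_{a\to k}C_{a,r}C_{a,t}^*=\delta_k[r=t]$, so
$$\sum_{a\to k}\hat a\,\hat a^{\,*}=\delta_k\,s_k\otimes1.\tag{3}$$

### Step 2: paths

For a path $\gamma=a_1\cdots a_n$ put $\hat\gamma=\hat a_1\cdots\hat a_n$, and put $\hat e_k=1\otimes 1_{V_k}$. Let $W_n\subset F$ be the span of the alternating words $z_{r_1}z_{r_2}^*z_{r_3}\cdots$ of length $n$. Applying (2) $n$ times gives an isomorphism
$$(\hat\gamma)_\gamma:\ \bigoplus_{\gamma:j\to i,\ |\gamma|=n}V_j\ \longrightarrow\ W_n\otimes V_i .$$
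By Schur's lemma, the $\hat\gamma$ with $\gamma$ a closed path of length $n$ at $i$ form a basis of $\operatorname{Hom}_\Gamma(V_i,W_n\otimes V_i)=(W_n\otimes E)^\Gamma$. Closed paths have even length, so $\gamma\mapsto\hat\gamma$ is a ∗-isomorphism
$$e_i\,\mathbb C\bar Q\,e_i\ \cong\ (T\otimes E)^\Gamma,\qquad T=\bigoplus_{n\text{ even}}W_n .\tag{4}$$
The algebra $T$ is freely generated by the four entries $p_{rt}=z_rz_t^*$ of the matrix $p=zz^*$.

### Step 3: relations

For even $n$ and $0\le m\le n$, define a $\Gamma$-linear map $\iota_{m,n}:W_n\to T$. After the $m$-th letter of a word, it inserts $\sum_r z_rz_r^*-1$ if $m$ is even, and $\sum_r z_r^*z_r-1$ if $m$ is odd.

The first kind of insertion puts $\operatorname{tr}p-1$ into a word in the $p_{rt}$. The second replaces a letter $p_{rt}$ by $(p^2-p)_{rt}$. So the sum of the images of all the $\iota_{m,n}$ is the ideal $J\subset T$ generated by $\operatorname{tr}p-1$ and the entries of $p^2-p$.

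The kernel of $e_i\mathbb C\bar Qe_i\to e_i\Pi^\lambda e_i$ is spanned by the elements $\alpha R_k\beta$, where $\alpha\beta$ is a closed path at $i$, cut at a vertex $k$. Put $m=|\alpha|$ and $n=|\alpha\beta|$. Then $k$ has the parity of $m$, and (3) gives
$$\widehat{\alpha R_k\beta}=\delta_k\,(\iota_{m,n}\otimes1)\big(\widehat{\alpha\beta}\big).$$
Hence (4) carries this kernel onto
$$\sum_{m,n}(\iota_{m,n}\otimes1)\big((W_n\otimes E)^\Gamma\big)=(J\otimes E)^\Gamma .$$
The equality holds because, by averaging, a $\Gamma$-linear surjection is surjective on invariants. Applying the same fact to $T\otimes E\to T/J\otimes E$ gives a ∗-isomorphism
$$e_i\Pi^\lambda e_i\cong(T/J\otimes E)^\Gamma .$$

### Step 4: the sphere

Write $p=\frac12(x_0+x\cdot\sigma)$. Then $x_0=\operatorname{tr}p$ and $x_1,x_2,x_3$ are self-adjoint free generators of $T$. Modulo $x_0-1$, the multiplication rule for Pauli matrices gives
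$$4(p^2-p)=(x_1^2+x_2^2+x_3^2-1)+\mathbf i\big([x_2,x_3]\sigma_1+[x_3,x_1]\sigma_2+[x_1,x_2]\sigma_3\big).$$
The matrices $1,\sigma_1,\sigma_2,\sigma_3$ are linearly independent. So $p^2=p$ says exactly that $x_1,x_2,x_3$ commute and that their squares sum to $1$. Therefore
$$T/J=\mathbb C[S_{\mathbb C}],$$
with self-adjoint coordinates. An element $g$ acts by $p\mapsto g^{-1}pg$, that is, by $x\mapsto g^{-1}x$. Thus $(T/J\otimes E)^\Gamma=\mathcal A$ as ∗-algebras. ∎

**Example.** For the quaternion group the graph is $\widetilde D_4$. Take $V_i=V$, and label the arrows into $i$ by $a=0,1,2,3$. With $\sigma_0=1$ we can choose $\hat a=\sigma_az$. The four projections $aa^*$ with sum $2$ become the functions $\frac12\sigma_a(1+x\cdot\sigma)\sigma_a$.

## 3. Proof of part (2)

Let $Z=\mathbb C[S_{\mathbb C}]^G$, a central subalgebra of $\mathcal A$. The ring $\mathbb C[S_{\mathbb C}]$ is integral over $Z$, since each element $\varphi$ is a root of $\prod_{g\in G}(t-g\varphi)$.

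**Suppose that $V_i$ is not exceptional.** Restriction $\mathcal A\to\mathcal C$ has dense image, by Weierstrass approximation followed by averaging. Evaluations at real points are ∗-representations. So it suffices to prove
$$\|\rho(f)\|\le\sup_{x\in S_{\mathbb R}}\|f(x)\|$$
for every ∗-representation $\rho$. We may assume that $\rho$ is nonzero and irreducible, because irreducible representations compute the norm of the C∗-algebra $\overline{\rho(\mathcal A)}$.

By Schur's lemma, $\rho|_Z$ is a character. By lying-over and the Nullstellensatz, it is evaluation at some $x\in S_{\mathbb C}$. For $h\in\mathcal A$, the coefficients of $\det(t-h)$ lie in $Z$. By Cayley–Hamilton, the characteristic polynomial of $h(x)$ therefore annihilates $\rho(h)$. Hence the spectrum of $\rho(h)$ lies in that of $h(x)$. Taking $h=f^*f$ gives
$$\|\rho(f)\|^2\le\|f(\bar x)^*f(x)\|\qquad(f\in\mathcal A).\tag{5}$$
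If $x$ is real, we are done.

Suppose instead that $x=u+\mathbf iv$, with $u,v$ real and $v\ne0$. The equation of the sphere gives $u\perp v$ and $|u|^2=1+|v|^2$. So no nontrivial rotation fixes $x$ or $\bar x$.

The values of $f\in\mathcal A$ can be prescribed arbitrarily at finitely many points lying in distinct free orbits. Indeed, take a polynomial map $h$ with these values that vanishes on the rest of those orbits, and put $f=\sum_{g\in G}g^{-1}(h\circ g)g$.

In particular, evaluation at $x$ maps $\mathcal A$ onto $E$. By (5), $\rho$ factors through this map. Since $E$ is simple, $f(x)\neq0$ implies $\rho(f)\ne0$. To contradict (5), it remains to find $f$ with
$$f(x)\ne0,\qquad f(\bar x)^*f(x)=0.\tag{6}$$

If $\bar x\notin Gx$, prescribe $f(x)=1$ and $f(\bar x)=0$.

If $\bar x=gx$ with $g\in\Gamma$, then $gu=u$ and $gv=-v$. So $g$ acts as a half-turn, and $g^2=-1$. On $V_i$, the unitary $g$ has scalar square but, by hypothesis, is not scalar. It therefore has orthonormal eigenvectors $\xi,\eta$ with opposite eigenvalues. Let $f(x)$ be the orthogonal projection onto $\mathbb C(\xi+\eta)$. Then $f(\bar x)=gf(x)g^{-1}$ is the orthogonal projection onto $\mathbb C(\xi-\eta)$, and (6) holds.

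**Suppose that $V_i$ is exceptional.** Let $g$ have order 4 and be scalar on $V_i$. Choose real orthonormal vectors $u,v$ with $gu=u$ and $gv=-v$. For $t\in\mathbb R$ put
$$x(t)=u\cosh t+\mathbf i\,v\sinh t\in S_{\mathbb C}.$$
Then $\overline{x(t)}=gx(t)$, so every $f\in\mathcal A$ takes equal values at $x(t)$ and $\overline{x(t)}$. Thus evaluation at $x(t)$ is a ∗-representation. The curve $x(t)$ is unbounded and the coordinates are integral over $Z$, so some element of $Z$ is unbounded on it. Hence there is no C∗-envelope. ∎

## 4. Proof of part (3)

If $G$ is trivial there is nothing to prove, so assume it is not. Call $x\in S_{\mathbb R}$ a *pole* if $G_x\neq1$.

### Step 1: the block sizes generate $\mathbb Z/d$

Put $\psi(g)=d^2-|\operatorname{tr}_{V_i}g|^2$. This is a function on $G$ with $\psi(1)=0$, and its average over a subgroup $H$ is $d^2-\dim E^H$. Each nontrivial rotation fixes exactly two poles, so
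$$\sum_{x\text{ a pole}}\ \sum_{g\in G_x}\psi(g)=2\sum_{g\in G}\psi(g).$$
Dividing by $|G|$ gives
$$\sum_y\Big(d^2-\sum_jd_{y,j}^2\Big)=2d^2-2,\tag{7}$$
where $y$ runs over the orbits of poles. If a positive integer $c$ divides $d$ and all these $d_{y,j}$, then $c^2$ divides $2$. So $c=1$.

### Step 2: an equivariant frame

Identify $E$ with $M_d(\mathbb C)$ by an orthonormal basis. The representation $V_i$ gives a homomorphism $G\to K=PU(d)$. We construct a continuous map
$$u:S_{\mathbb R}\setminus\{\text{poles}\}\to K,\qquad u(gx)=g\,u(x).$$

Take disjoint closed round discs of equal radius about the poles, and choose one pole $q$ in each orbit $y$ of poles. Let $\theta$ be the angle about $q$, let $n=|G_q|$, and let $g\in G_q$ be the rotation $\theta\mapsto\theta+2\pi/n$. Since $g^n=1$, diagonalization gives a unitary $w$ and integers $m_j$, distinct modulo $n$, such that
$$g=w\,\Delta(2\pi/n)\,w^{-1}\ \text{ in }K,\qquad \Delta(\theta)=\bigoplus_j e^{\mathbf im_j\theta}\,1_{d_{y,j}} .$$
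We are free to change each $m_j$ by a multiple of $n$. Put $u=w\Delta(\theta)$ on the punctured disc at $q$. This map is $G_q$-equivariant, so it extends equivariantly to the punctured discs about the whole orbit.

Let $X$ be the complement of the open discs. The group $G$ acts freely on $X$, and $X/G$ is a sphere with at least one hole. The principal $K$-bundle $(X\times K)/G\to X/G$ has a section, because $K$ is connected and the base is homotopy equivalent to a graph. In other words, there is a continuous equivariant map $u_0:X\to K$.

On $\partial X$ the map $u_0^{-1}u$ is invariant, so it descends to $\partial(X/G)$. We need to extend it over $X/G$. Cutting this surface into a disc shows that an extension exists if the classes of the oriented boundary loops sum to zero in $\pi_1(K)=\mathbb Z/d$. Here the class of a loop coming from $U(d)$ is the winding number of its determinant, modulo $d$.

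The boundary circle around $y$ has angular coordinate $n\theta$. So replacing $m_j$ by $m_j+n$ changes the sum by $\pm d_{y,j}$. By Step 1, we can choose the integers $m_j$ to make the sum zero. Multiplying the resulting extension on the left by $u_0$ defines $u$ on $X$.

### Step 3: conjugation

Away from the poles, $f\mapsto\tilde f=u^{-1}fu$ is a ∗-isomorphism from continuous equivariant maps to continuous invariant maps.

At a chosen pole $q$ we have $E^{G_q}=wN_yw^{-1}$, and $\Delta(\theta)$ commutes with $N_y$. So for $b\in N_y$ and $x\ne q$ near $q$,
$$\|\tilde f(x)-b\|=\|f(x)-wbw^{-1}\| .$$
Thus $\tilde f$ has a limit in $N_y$ at $y$ if and only if $f$ has a limit in $E^{G_q}$ at $q$. The latter condition says exactly that $f$ extends continuously and equivariantly over the orbit of $q$. Hence $f\mapsto\tilde f$ is the required isomorphism. ∎

**Remark.** The proof in [M, §7] joins a matrix to the identity inside the centralizer of a block algebra in $SU(d)$. For block sizes $d_j$ that centralizer is $\{(t_j):|t_j|=1,\ \prod_j t_j^{d_j}=1\}$, which has $\gcd_j(d_j)$ components. For example, it is disconnected for the blocks $(3,3)$ that occur for $\widetilde E_8$. So such a path need not exist. Identity (7) shows that the total obstruction can nevertheless always be removed.
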